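\documentclass[aps,pra,twocolumn,10pt,amsmath,amssymb]{revtex4-1}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{A universal bound on the eddies created by quenching a homogeneous Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Working analytically with classical fields, we show that the vortex tangle of a three-dimensional Bose gas with random phases and isotropic momenta is always ultra-quantum. For every momentum distribution and at every wavenumber, the incompressible kinetic energy spectrum obeys $E(k)\le(4-\pi)\kappa^2k/16\pi^2$, where $\kappa$ is the quantum of circulation. The constant is optimal to within $10\%$. It follows that there are no multiply quantized eddies and no quasi-classical Kolmogorov range. We also bound the fluctuations of the circulation and the integral scale. We then prove that the bound on the eddies survives the nonlinear saturation of a condensate grown from a weak seed in a cold bath. For an isolated gas we obtain limits, valid at all times, on the net energy cascade and on the growth of eddies.
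\end{abstract}

\maketitle

\section{Introduction}

When a Bose gas is cooled rapidly through its transition, or relaxes from an incoherent state of low energy, the emerging condensate is threaded by quantized vortex lines \cite{Berloff,Weiler}. In superfluid helium such tangles are of two kinds \cite{Walmsley,Barenghi}. In quasi-classical turbulence the lines are partly aligned, forming eddies which carry many quanta of circulation $\kappa=h/m$ and feed a Kolmogorov cascade. In ultra-quantum (Vinen) turbulence these eddies are absent.

Stagg, Parker and Barenghi \cite{Stagg} found numerically, for three initial energies, that a quench produces the second kind. Their energy spectrum has no pile-up at small wavenumber, their integral scale stays below the intervortex spacing $\ell$, and their vortex line density decays roughly as $L\sim t^{-1}$. This decay has since been measured in a box-trapped gas \cite{Morris}, as has the accompanying growth of coherence \cite{Martirosyan}. On the other hand, Kolmogorov scaling has been reported in simulations of two-dimensional quenches \cite{Shinn}.

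Is the absence of large eddies a property of the particular initial states which have been tried, or is there a general reason for it? We show that there is a geometrical reason, which holds in three dimensions but not in two. For \emph{every} isotropic random-phase state and every wavenumber $k$,
\begin{equation}
E^i(k)\le\frac{4-\pi}{16\pi^2}\,\kappa^2k,
\qquad
E^v(k)\le\frac{\kappa^2k}{96}.
\label{main}
\end{equation}
Here $E^i$ is the incompressible kinetic energy spectrum per unit mass, the quantity studied in Ref.~\cite{Stagg}, and $E^v$ is the corresponding spectrum of the superfluid velocity. The right-hand sides do not depend on the momentum distribution, the density or the filter used to define the quasi-condensate. We then carry this result into the nonlinear regime, first for a gas coupled to a bath and then for an isolated gas. We do not derive the $t^{-1}$ law of the nonlinear decay, and for the isolated gas our late-time bounds are weaker than Eq.~(\ref{main}).

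The zeros of Gaussian fields are a classical subject. Their density and correlations were obtained in Refs.~\cite{Halperin,Liu,Berry}, the phase-gradient correlation and the variance of the enclosed charge in Refs.~\cite{Wilkinson,Tiggelen}, and Wiener chaos expansions have been used to count them \cite{Dalmao}. Energy spectra have been computed for Gaussian models of vortex loops \cite{Nemirovskii} and, semi-analytically, for weak wave turbulence \cite{Santos}. To our knowledge, none of these works gives a bound on the spectrum which is independent of the state.

\section{Random-phase classical fields}
\label{sec:model}

We set $\hbar=m=1$, so that $\kappa=2\pi$, and restore $\kappa$ in the results. The isolated gas obeys the Gross-Pitaevskii equation (GPE)
\begin{equation}
i\partial_t\psi=-\tfrac12\nabla^2\psi+g|\psi|^2\psi
\label{gpe}
\end{equation}
in a periodic box of side $D$. Its mean density is $\rho=\av{|\psi|^2}$ and its current is ${\bf j}={\rm Im}(\psi^*\nabla\psi)$. Brackets denote ensemble averages.

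The usual initial condition is a sum of plane waves with independent random phases \cite{Berloff,Stagg}. As $D\to\infty$ it becomes $\sqrt\rho\,\Phi$, where $\Phi=\sqrt s\,e^{i\theta}$ is a circular complex Gaussian field with
\begin{equation}
\av{\Phi({\bf r})\Phi^*({\bf 0})}=G(r)=\int e^{i{\bf p}\cdot{\bf r}}\,\nu(\dd{\bf p}).
\end{equation}
The normalized momentum distribution $\nu$ is arbitrary, except that it is isotropic, has finite moments and has no delta function at ${\bf p}=0$. We call this an isotropic random-phase state. Writing $3\sigma^2=\int p^2\nu(\dd{\bf p})$, its vortex line density is \cite{Halperin,Berry}
\begin{equation}
L=\ell^{-2}=\sigma^2/\pi .
\label{L}
\end{equation}

This class of states is preserved by any radial filter, such as that of Refs.~\cite{Berloff,Stagg}, and by any linear isotropic evolution, with or without additive Gaussian noise. It is also the standard leading-order description of weak wave turbulence \cite{Nazarenko}, the stage which precedes coarsening in experiments \cite{Fischer}. In that application Gaussianity is an approximation, which we do not prove.

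All the velocity fields of interest have the form
\begin{equation}
{\bf u}=W(s)\nabla\theta .
\label{u}
\end{equation}
The choices $W=s$, $\sqrt s$ and $1$ give, respectively, ${\bf j}/\rho$, the density-weighted velocity which defines $E^i$ \cite{Nore}, and the superfluid velocity ${\bf v}$. We also consider \emph{dressed} states,
\begin{equation}
\psi=\sqrt{\rho_\infty W(s)}\;e^{i\theta+i\chi(s)},
\label{dressed}
\end{equation}
in which $W$ increases from $0$ to $1$. These are non-Gaussian fields with a bulk density $\rho_\infty$ and depleted cores, of the kind used in theories of phase ordering \cite{Bray}. Their current is $\rho_\infty W\nabla\theta$ plus a gradient.

The spectrum $E(k)$ of ${\bf u}$ is normalized so that $\int E\,\dd k$ is half the mean square of the solenoidal part of ${\bf u}$. We measure the circulation of the eddies of size $R$ by
\begin{equation}
\Gamma(R)=R^2\av{|K_R*\nabla\times{\bf u}|},
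\label{Gamma}
\end{equation}
where $K_R$ is the normalized Gaussian of variance $R^2$ in each direction. In quasi-classical turbulence $\Gamma\sim\kappa(R/\ell)^{4/3}\gg\kappa$. By the Cauchy-Schwarz inequality, $\Gamma^2\le2R^4\int k^2Ee^{-k^2R^2}\dd k$, so that
\begin{equation}
E(k)\le ck\ \text{ for all }k\quad\Longrightarrow\quad\Gamma(R)\le\sqrt c\ \text{ for all }R.
\label{EtoGamma}
\end{equation}

\section{Structure of the newly formed vortex tangle}

\subsection{Energy spectrum}

We begin with the current ${\bf J}={\rm Im}(\Phi^*\nabla\Phi)$. Wick's theorem gives
\begin{multline}
\av{J_a({\bf r})J_b({\bf 0})}=\frac14\iint(p_a+q_a)(p_b+q_b)\\
\times e^{i({\bf q}-{\bf p})\cdot{\bf r}}\,\nu(\dd{\bf p})\,\nu(\dd{\bf q}).
\label{JJ}
\end{multline}
Each pair of waves contributes at the wavevector ${\bf k}={\bf q}-{\bf p}$. The solenoidal part of this contribution is the component of $({\bf p}+{\bf q})/2$ perpendicular to ${\bf k}$. Its length $h$ is the height, above the base $k$, of the triangle with sides $p$, $q$ and $k$.

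For fixed moduli $p$ and $q$, isotropy makes the cosine of the angle between ${\bf p}$ and ${\bf q}$ uniform. Since $k^2=p^2+q^2-2\,{\bf p}\cdot{\bf q}$, the length $k$ has probability density $k/2pq$ on $|p-q|<k<p+q$. The spectrum of ${\bf J}$ is therefore
\begin{equation}
\mathcal E[\nu](k)=\frac k4\iint_{|p-q|<k<p+q}\frac{h^2}{pq}\,\nu(\dd{\bf p})\,\nu(\dd{\bf q}).
\label{triangle}
\end{equation}
The height of a triangle cannot exceed either of the sides which meet at its apex. Hence $h^2\le pq$, and
\begin{equation}
0\le\mathcal E[\nu](k)\le k/4 .
\label{quarter}
\end{equation}
The constant cannot be improved: if $\nu$ is a shell of radius $k_0$, then $\mathcal E=(k/4)(1-k^2/4k_0^2)$ for $k<2k_0$.

The fields (\ref{u}) depend nonlinearly on the density, but they can be reduced to Eq.~(\ref{quarter}). Let colons denote Wick ordering \cite{Janson}, and define
\begin{align}
B_n({\bf x},{\bf x}')&=\frac1{n!}:\!\Phi^*({\bf x})^n\,\Phi({\bf x}')^n\!:\,,\\
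{\bf U}_n({\bf x})&=\frac1{2i}(\nabla_{{\bf x}'}-\nabla_{\bf x})B_n\big|_{{\bf x}'={\bf x}} ,
\end{align}
for $n\ge1$. Only contractions between different Wick products survive averaging, so
\begin{multline}
\av{B_n({\bf x},{\bf x}')B_{n'}({\bf y},{\bf y}')}\\
=\delta_{nn'}\,G(|{\bf x}-{\bf y}'|)^n\,G(|{\bf x}'-{\bf y}|)^n .
\end{multline}
Thus the ${\bf U}_n$ are mutually uncorrelated, and ${\bf U}_n$ has the covariance of ${\bf J}={\bf U}_1$ with $G$ replaced by $G^n$. Now $G^n$ is the Fourier transform of the $n$-fold convolution $\nu^{*n}$, which is again an isotropic probability distribution. \emph{Every} ${\bf U}_n$ therefore obeys Eq.~(\ref{quarter}).

Because $G'(0)=0$, the variables $\Phi$ and $\nabla\Phi$ at a given point are independent, and the Wick ordering in ${\bf U}_n$ acts on $\Phi$ alone. In terms of Laguerre polynomials,
\[
:\!\Phi^{*n}\Phi^{n-1}\!:\;=(-1)^{n-1}(n-1)!\,\Lag^{(1)}_{n-1}(s)\,\Phi^*,
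\]
which gives ${\bf U}_n=(-1)^{n-1}\Lag^{(1)}_{n-1}(s)\,{\bf J}$. These polynomials are complete and orthogonal for the weight $se^{-s}$, with squared norm $n$.

Suppose that $W(0)=0$ and $\int W^2s^{-1}e^{-s}\dd s<\infty$, which is the condition that ${\bf u}=(W/s){\bf J}$ has finite energy. Then ${\bf u}=\sum_n(-1)^{n-1}b_n{\bf U}_n$ in mean square, with
\begin{equation}
b_n=\frac1n\int_0^\infty\! W\Lag^{(1)}_{n-1}e^{-s}\dd s
=\frac1n\int_0^\infty\! e^{-s}\Lag_{n-1}\,\dd W .
\label{bn}
\end{equation}
The second form follows from $(e^{-s}\Lag_{n-1})'=-e^{-s}\Lag^{(1)}_{n-1}$. We obtain the exact spectrum and its bound,
\begin{equation}
E(k)=\sum_{n\ge1}b_n^2\,\mathcal E[\nu^{*n}](k)\le\frac{\kappa^2k}{16\pi^2}\sum_{n\ge1}b_n^2 .
\label{master}
\end{equation}

\begin{table}
\begin{ruledtabular}
\begin{tabular}{lccc}
Field & $W$ & $|b_n|$ & $\sum b_n^2$\\
\hline\\[-2ex]
Current & $s$ & $\delta_{n1}$ & $1$\\
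Density-weighted velocity & $\sqrt s$ & $\sqrt\pi\,\big|\binom{1/2}{n}\big|$ & $4-\pi$\\
Superfluid velocity & $1$ & $1/n$ & $\pi^2/6$\\
Current of a dressed state & $0\nearrow1$ & $\le1/n$ & $\le\pi^2/6$\\
\end{tabular}
\end{ruledtabular}
\caption{Coefficients in Eq.~(\ref{master}). They do not depend on the momentum distribution.}
\label{tab}
\end{table}

The coefficients are listed in Table~\ref{tab}. The sum in the second row follows from Gauss's identity $\sum_{n\ge0}\binom{1/2}{n}^2=4/\pi$. The last row follows from Eq.~(\ref{bn}) and the classical inequality $|\Lag_n(s)|\le e^{s/2}$.

The third row requires a limit, because $\av{v^2}$ diverges logarithmically at the cores. We take $W_\delta=1-e^{-s/\delta}$, for which $b_n=(1+\delta)^{-n}/n$. As $\delta\to0$, ${\bf u}\to{\bf v}$ in the mean, since $\av{|{\bf v}|}$ is finite. By Eq.~(\ref{quarter}), the smoothed vorticity also converges in mean square. Hence Eq.~(\ref{master}) holds for ${\bf v}$, with $b_n=1/n$.

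This proves Eq.~(\ref{main}). All terms in Eq.~(\ref{master}) are non-negative, so the shell shows that the factor $4-\pi\approx0.858$ cannot be replaced by anything smaller than $b_1^2=\pi/4\approx0.785$. From Eq.~(\ref{EtoGamma}), the superfluid velocity and the current of any dressed state satisfy
\begin{equation}
\Gamma(R)\le\kappa/\sqrt{96}\quad\text{at every scale }R .
\label{Gbound}
\end{equation}

Equation (\ref{main}) excludes a quasi-classical inertial range. If $E^v=C_K\Pi^{2/3}k^{-5/3}$, where $\Pi$ is the energy flux and $C_K\approx1.5$, then
\begin{equation}
k\ge(96C_K)^{3/8}(\Pi/\kappa^3)^{1/4}\approx6.4\,(\Pi/\kappa^3)^{1/4}.
\end{equation}
A $-5/3$ slope is thus possible only at wavelengths shorter than the quantum length $(\kappa^3/\Pi)^{1/4}$, whereas the classical cascade occupies the wavelengths much longer than it. Similarly, a $-5/3$ range which joins the single-vortex spectrum $\kappa^2L/4\pi k$ at $k_\ell=2\pi/\ell$ can extend below $k_\ell$ by a factor of at most $(\pi^3/6)^{3/8}\approx1.85$.

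Both isotropy and three-dimensionality are needed. For two counter-propagating beams of wavenumber $k_0$ and width $\Delta\ll k_0$, pairs within one beam have $h\sim k_0$ and $k\sim\Delta$, and the bound is exceeded by a factor of order $(k_0/\Delta)^2$. For a shell in two dimensions the probability density of $k$ does not vanish at $k=0$, so $\mathcal E/k$ is unbounded. Our result therefore does not conflict with Ref.~\cite{Shinn}.

As an example, let $\nu$ be Gaussian. Then ${\bf p}+{\bf q}$ and ${\bf p}-{\bf q}$ are independent, and
\begin{equation}
E(k)=\frac{k^2}{4\sqrt\pi\,\sigma}\sum_{n\ge1}\frac{b_n^2}{\sqrt n}\,e^{-k^2/4n\sigma^2}.
\label{gauss}
\end{equation}
The spectrum rises as $k^2$ and peaks at $k\sim1/\ell$. For $k\ell\gg1$ the sum becomes an integral, giving $E^v\simeq\kappa^2L/4\pi k$ and $E^i\simeq3\kappa^2L^2/8k^3$. A peak near the intervortex scale followed by a $k^{-3}$ tail is the shape reported in Ref.~\cite{Stagg}.

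\subsection{Circulation and velocity correlations}

In real space, Eq.~(\ref{JJ}) reads $\partial_aG\,\partial_bG-\frac14\partial_a\partial_bG^2$. Summing over $n$, we find
\begin{equation}
\av{u_a({\bf r})u_b({\bf 0})}=Q(r)\,\hat r_a\hat r_b-\tfrac14\partial_a\partial_b\sum_nb_n^2G^{2n},
\label{uu}
\end{equation}
where $Q=\sum_nb_n^2[(G^n)']^2$. For the superfluid velocity $Q=G'^2/(1-G^2)$, the function which appears in the known charge correlations \cite{Halperin,Berry,Wilkinson}.

We need a bound on $\int Q\,\dd r$. By isotropy, $(G^n)'$ is the average of $-p\,j_1(pr)$ over $\nu^{*n}$, where $j_1$ is the spherical Bessel function. Since $\int_0^\infty j_1^2\,\dd x=\pi/6$, Jensen's inequality gives
\begin{equation}
\int_0^\infty[(G^n)']^2\dd r\le\frac\pi6\int p\,\nu^{*n}(\dd{\bf p})\le\frac\pi6\sqrt{3n}\,\sigma .
\label{Qint}
\end{equation}

Let $N$ be the net number of vortex lines through a circle of radius $R$, counted with their signs. We integrate Eq.~(\ref{uu}) twice around the circle, where the last term drops out, and let $\delta\to0$ as before:
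\begin{equation}
\av{N^2}=\frac1{2\pi}\int_0^{2R}Q(r)\sqrt{4R^2-r^2}\,\dd r .
\end{equation}
Bounding the square root by $2R$ and using Eqs.~(\ref{L}) and (\ref{Qint}), we obtain
\begin{equation}
\av{N^2}\le\sqrt{\frac\pi{12}}\,\zeta(\tfrac32)\,\frac R\ell<1.34\,\frac R\ell .
\label{perimeter}
\end{equation}
Perimeter scaling is familiar for individual spectra \cite{Wilkinson,Tiggelen}. Equation (\ref{perimeter}) shows that it holds at all radii with a single constant. For comparison, independently oriented lines give $\av{N^2}\sim(R/\ell)^2$, and the bundles of a Kolmogorov flow give $(R/\ell)^{8/3}$.

The integral scale is $I=\int_0^\infty f\,\dd r$, where $f(r)=\av{u_x(r\hat{\bf e}_x)u_x({\bf 0})}/\av{u_x^2}$. The last term of Eq.~(\ref{uu}) again drops out, because $G'$ vanishes at zero and at infinity. Also $\av{u_x^2}=\frac12\sigma^2\sum_nnb_n^2$. Hence
\begin{equation}
I\le\sqrt{\frac\pi3}\;\ell\;\frac{\sum_n\sqrt n\,b_n^2}{\sum_nn\,b_n^2}\le\sqrt{\frac\pi3}\;\ell\approx1.02\,\ell .
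\label{I}
\end{equation}
This is the exact counterpart of the observation $I<\ell$ in Ref.~\cite{Stagg}. It holds however long-ranged $G$ may be.

\subsection{Saturation of the condensate}
\label{sec:bath}

We now show that the bound (\ref{Gbound}) applies to the outcome of a nonlinear quench. Contact with a cold bath is described by the damped GPE, that is, the stochastic GPE \cite{Blakie} without its noise term. With the chemical potential and the equilibrium density set to one,
\begin{equation}
\partial_t\psi=(\gamma+i)\left[\tfrac12\nabla^2\psi+(1-|\psi|^2)\psi\right],
\label{dgpe}
\end{equation}
where $\gamma>0$ is arbitrary. The seed is $\psi(0)=\varepsilon\Phi$. We assume that $\nu$ has a bounded, piecewise continuous density of compact support, which is continuous and positive at ${\bf p}=0$. We let $D\to\infty$ first and $\varepsilon\to0$ second.

Let $\phi$ solve Eq.~(\ref{dgpe}) without the cubic term. It is an isotropic random-phase field, whose occupations are those of the seed multiplied by $e^{\gamma t(2-p^2)}$. Up to factors bounded above and below,
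\begin{equation}
a^2(t)\equiv\av{|\phi|^2}\asymp\varepsilon^2e^{2\gamma t}(1+t)^{-3/2}.
\label{a}
\end{equation}
Each spatial derivative of $\phi$ costs a factor of order $(1+t)^{-1/2}$ in root mean square, and $\ell^2\simeq2\pi\gamma t$ at large $t$. Let $t_\varepsilon\simeq\gamma^{-1}\ln(1/\varepsilon)$ be the time at which $a$ first reaches $1$.

We claim that at time $t=t_\varepsilon+t_1$, for any fixed $t_1\ge0$, the current of the nonlinear solution satisfies
\begin{equation}
\limsup_{\varepsilon\to0}\ \sup_{R\le\ell^{3/2}}\Gamma(R,t)\le\kappa/\sqrt{96}.
\label{bath}
\end{equation}
The range of $R$ extends arbitrarily many decades above $\ell$. The method is to compare $\psi$ with a pointwise function of $\phi$, as has been done for the generation of fronts in the Allen-Cahn equation \cite{Hairer} and of vortices in the Ginzburg-Landau heat flow \cite{Kowalczyk}. We take
\begin{equation}
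\Psi=F(\phi),\qquad F(z)=z\,(1+|z|^2)^{-(1+i/\gamma)/2}.
\end{equation}
This is a dressed state with $W=a^2s/(1+a^2s)$, so it obeys Eq.~(\ref{Gbound}). Below, $C$ denotes constants which depend only on $\gamma$, $\nu$ and $t_1$.

The map $F$ takes solutions of $\dot z=(\gamma+i)z$ to solutions of $\dot F=(\gamma+i)(1-|F|^2)F$. Hence $\Psi$ satisfies Eq.~(\ref{dgpe}) up to the residual
\[
\mathcal R=-i\frac{\partial F}{\partial z^*}\nabla^2\phi^*-\frac{\gamma+i}2F''(\nabla\phi,\nabla\phi),
\]
where $F''$ is the real second derivative. Since $|\partial F/\partial z^*|\le C|z|^2$ and $|F''|\le C|z|$, Gaussian moments give $\av{|\mathcal R|^2}\le Ca^6/(1+t)^2$.

Let $w=\psi-\Psi$ and $y=\av{|w|^2}$. The cubic terms of $\psi$ and $\Psi$ differ by $|w|^2w+O(|\Psi||w|^2+|\Psi|^2|w|)$. We multiply the equation for $w$ by $2w^*$, average the real part and discard the negative gradient term. Young's inequality then gives
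\begin{equation}
\dot y\le2\gamma y-\gamma\av{|w|^4}+C\av{|\Psi|^2|w|^2}+ay+\frac{\av{|\mathcal R|^2}}a .
\label{y1}
\end{equation}
Put $M=4\ln t_\varepsilon$. Where $|\phi|^2\le Ma^2$ we have $|\Psi|^2\le\min(1,Ma^2)$. Elsewhere we use $C|\Psi|^2|w|^2\le\gamma|w|^4+C'|\phi|^4$. The contribution of that region to $\av{|\phi|^4}$ is $a^4\int_M^\infty s^2e^{-s}\dd s\le Ca^4/t_\varepsilon^2$. Therefore
\begin{equation}
\dot y\le\left[2\gamma+a+C\min(1,Ma^2)\right]y+\frac{Ca^5}{(1+t)^2}+\frac{Ca^4}{t_\varepsilon^2}.
\label{y2}
\end{equation}

By Eq.~(\ref{a}), $a(t)\le Ce^{-\gamma(t_\varepsilon-t)/2}$ for all $t\le t_\varepsilon+t_1$. The time integral of the bracket in Eq.~(\ref{y2}), excluding $2\gamma$, is thus at most $C(1+\ln M)$. Both source terms grow exponentially at rates larger than $2\gamma$, so their contributions to Gronwall's inequality are bounded by constant multiples of their final values. The initial error $y(0)\le C\varepsilon^6$ is negligible, even after amplification by $e^{2\gamma t}$. We conclude that
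\begin{equation}
y(t_\varepsilon+t_1)\le C(\ln t_\varepsilon)^C/t_\varepsilon^2 .
\label{y3}
\end{equation}

To pass to the currents we use the identity
\[
{\bf j}[\psi]-{\bf j}[\Psi]={\rm Im}\left[w^*\nabla(\psi+\Psi)\right]+\nabla\,{\rm Im}(\Psi^*w),
\]
whose last term has no curl. The quantity $\av{|\nabla\psi|^2+(1-|\psi|^2)^2}$ decreases under Eq.~(\ref{dgpe}), so $\av{|\nabla\psi|^2}\le C$. Also $\av{|\nabla\Psi|^2}\le C$. Since $\int|\nabla K_R|\,\dd V\le C/R$, the values of $\Gamma(R)$ for $\psi$ and $\Psi$ differ by at most $CR\sqrt y$. For $R\le\ell^{3/2}\le Ct_\varepsilon^{3/4}$ this tends to zero, which proves Eq.~(\ref{bath}).

At time $t_\varepsilon+t_1$ the amplitude $a$ tends to $e^{\gamma t_1}$. For large $t_1$ the density of $\Psi$ is therefore saturated outside tubes which are thin compared with $\ell$, and its spectrum approaches Eq.~(\ref{gauss}) with $b_n=1/n$. Thus Eq.~(\ref{bath}) describes a condensate containing well separated vortex lines.

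\section{Evolution of the tangle in an isolated gas}

We return to Eq.~(\ref{gpe}), with an isotropic random-phase initial state and ${\bf u}={\bf j}/\rho$. We make no assumption of Gaussianity for $t>0$. Conservation of momentum reads
\begin{equation}
\partial_t{\bf j}=-\nabla\cdot{\sf T}-\nabla P,\qquad
{\sf T}_{ab}={\rm Re}(\partial_a\psi^*\partial_b\psi).
\label{momentum}
\end{equation}
The pressure $P$, which contains the interaction, does not affect the solenoidal part of ${\bf j}$.

Consider first the cascade. The flux of solenoidal energy through the wavenumber $K$ is $\Pi(K,t)=-\partial_t\int_0^KE(k,t)\,\dd k$. Since $E\ge0$, Eq.~(\ref{quarter}) at $t=0$ gives, for every $g$, $K$ and $t$,
\begin{equation}
\int_0^t\Pi(K,t')\,\dd t'\le\frac{\kappa^2K^2}{32\pi^2}.
\label{flux}
\end{equation}
A classical eddy of size $1/K$ and circulation $\Gamma$ passes on an energy of order $\Gamma^2K^2$ in one turnover. The net transfer over the entire history of the gas is therefore smaller than that of eddies carrying a single quantum. A Kolmogorov cascade could occur only by returning energy which had first been transferred to the large scales.

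The rate of such an inverse transfer is also limited. The stress ${\sf T}$ is the sum of two terms of the form ${\bf e}\otimes{\bf e}$, with ${\bf e}=\nabla{\rm Re}\,\psi$ and ${\bf e}=\nabla{\rm Im}\,\psi$. Each acts on the smoothed vorticity through the kernel ${\bf e}\times\nabla({\bf e}\cdot\nabla K_R)$. Taking the $z$ axis along ${\bf e}$, the modulus of this kernel is $|{\bf e}|^2|z|\,r_\perp K_R/R^4$, whose integral is exactly $|{\bf e}|^2/R^2$. The factor $R^{-2}$ cancels the factor $R^2$ in Eq.~(\ref{Gamma}), and
\begin{equation}
|\Gamma(R,t)-\Gamma(R,0)|\le2\int_0^te_{\rm kin}(t')\,\dd t' ,
\label{growth}
\end{equation}
where $e_{\rm kin}=\av{|\nabla\psi|^2}/2\rho$.

Let $e$ be the conserved energy per unit mass above that of the uniform condensate, so that $e_{\rm kin}\le e$. Then $\Gamma(R,t)\le\kappa/4\pi+2et$ at all scales and times. For a dressed initial state the same holds with $\kappa/\sqrt{96}$ in place of $\kappa/4\pi$, up to a factor $\rho_\infty/\rho$ which is close to one for thin cores. A dilute tangle has $e\sim\kappa^2L\ln(\ell/\xi)$, where $\xi$ is the healing length, and $\kappa/e$ is its turnover time. Eddies carrying $n\gg1$ quanta, of whatever size, thus need at least of order $n$ turnover times to appear.

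Finally we consider the largest scales. Let $\Sigma(k,t)$ be the spectrum of ${\sf T}/\rho$, normalized like $E$. Integrating Eq.~(\ref{momentum}) mode by mode and using Minkowski's inequality,
\begin{equation}
\left|\sqrt{E(k,t)}-\sqrt{E(k,0)}\right|\le k\int_0^t\sqrt{\Sigma(k,t')}\,\dd t' .
\end{equation}
For the rest of this section we \emph{assume} that, in the infinite system, $\Sigma\to0$ as $k\to0$, uniformly over finite times. This is weaker than the usual assumption of integrable stress correlations, which gives $\Sigma=O(k^2)$. Then $A=\lim_{k\to0}E/k^2$ is conserved, as is Saffman's invariant in a classical fluid \cite{Saffman}.

Let $\varrho(p)$ be the probability density of the modulus $p$, taken to be bounded and piecewise continuous. Putting $q=p+kx$ in Eq.~(\ref{triangle}), we have $h^2/pq\to1-x^2$ as $k\to0$, so
\begin{equation}
\lim_{k\to0}\mathcal E[\nu]/k^2=\tfrac13\int_0^\infty\varrho^2\,\dd p .
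\label{A}
\end{equation}
If the modes with $p<k_0$ are initially equally occupied, as in Ref.~\cite{Stagg}, then $A=3/(5k_0)$ at all times.

Suppose that at some later time the gas were the sum of a dressed tangle, of mean density $\rho_0$ and spacing $\ell$, and an independent isotropic thermal field with a uniformly distributed global phase. The two currents and their cross term are uncorrelated, so their spectra add. For the tangle's contribution to ${\bf j}/\rho$, Eq.~(\ref{bn}) gives $b_1=\rho_0/\rho$.

With $\lambda^2=15\sigma^2$ we have $\int_0^\lambda(\lambda^2-p^2)\varrho\,\dd p\ge4\lambda^2/5$, and the Cauchy-Schwarz inequality gives $\int\varrho^2\dd p\ge6/(5\lambda)$. Keeping only the term $n=1$ in Eq.~(\ref{master}), we find
\begin{equation}
A\ge\left(\frac{\rho_0}\rho\right)^2\frac{2\ell}{5\sqrt{15\pi}} .
\end{equation}
This contradicts $A=3/(5k_0)$ as soon as $k_0\ell>10.3\,(\rho/\rho_0)^2$. Under our assumption, therefore, the late tangle is not a random-phase tangle. Its largest-scale currents are \emph{weaker} than random, by a factor in energy which grows in proportion to $\ell$. Either the vortex loops screen one another, or the thermal cloud carries a compensating counterflow.

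\section{Conclusions}

We have shown that, in three dimensions, random phases and isotropy are enough to make a vortex tangle ultra-quantum. The underlying fact is the elementary inequality $h^2\le pq$, which applies to every order of the Wick expansion of the velocity. It turns two of the numerical diagnostics of Ref.~\cite{Stagg}, the energy spectrum and the integral scale, into the bounds (\ref{main}) and (\ref{I}), which have explicit constants and hold for all momentum distributions. Vortex bundles are excluded by the perimeter law (\ref{perimeter}).

For a quench by a cold bath from a weak seed, we have proved that the bound on the eddies survives nonlinear saturation. For an isolated gas, Eqs.~(\ref{flux}) and (\ref{growth}) hold throughout the evolution. They leave open a slow inverse transfer over many turnover times, so we have not proved that Eq.~(\ref{main}) persists through the strongly nonlinear decay. For that stage, and for the law $L\sim t^{-1}$, the evidence remains numerical and experimental \cite{Stagg,Morris}.

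Because Eq.~(\ref{main}) has no adjustable parameter, it can be drawn directly on a simulated spectrum. In a statistically isotropic gas, any excess above that line demonstrates phase correlations between the modes which no random-phase state can reproduce.

\end{document}
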